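\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bR{\mathbb R}
\def\mL{\mathcal{L}}
\def\mS{\mathcal{S}}
\def\bfH{\mathbf{H}}
\def\del{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Equipoised quadrilaterals are stable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{extremal K\"ahler metrics, toric $4$--orbifolds, Abreu equation, $K$--stability}
\subjclass[2020]{Primary 53C25; Secondary 32Q26, 58E11}

\begin{abstract}
We give a short, self-contained proof of Legendre's theorem on the Abreu equation for labeled convex quadrilaterals with equipoised extremal affine function. In the bilinear coordinates of the quadrilateral, the relative Futaki functional splits into two functionals of one variable, and these produce the solution directly. Parallelograms, trapezoids and generic quadrilaterals are handled together. We also show that the two polynomials describing the solution are always positive. Hence the three conditions which Legendre proved to be equivalent always hold: every such quadrilateral is relatively $K$--stable and carries an explicit solution. In particular, the unstable equipoised examples announced in her paper do not exist.
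\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof, and a strengthening, of the main theorem of Legendre~\cite{Leg} on extremal toric K\"ahler metrics whose moment polytope is a quadrilateral. By the work of Guillemin~\cite{Gui}, Abreu~\cite{Ab1,Ab2} and Donaldson~\cite{Don1}, the search for such metrics is a boundary value problem on the polytope. We begin by stating this problem in dimension two.\\

A \emph{labeled polygon} $(\Delta,u)$ is a compact convex polygon $\Delta\subset\bR^2$ with an inward normal $u_i\in(\bR^2)^*$ chosen for each edge $E_i$. No rationality is assumed. Let $\mu=(\mu_1,\mu_2)$ be the coordinates of $\bR^2$. We consider smooth functions $\bfH=(H_{ij})$ on $\Delta$ with values in symmetric bilinear forms on $(\bR^2)^*$, subject to the boundary conditions of~\cite{ACGT2}:
\begin{equation}\label{BC}
\bfH(u_i,\cdot)=0\quad\mbox{and}\quad d\bfH(u_i,u_i)=2u_i\qquad\mbox{along } E_i.
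\end{equation}
A function $G\in C^\infty(\mathring\Delta)$ with positive definite Hessian is a \emph{symplectic potential} if $\bfH=(\Hess G)^{-1}$ extends smoothly to $\Delta$, satisfies~\eqref{BC}, and induces a positive form on $(\bR^2)^*/\bR u_i$ at each interior point of $E_i$. We write $\mS(\Delta,u)$ for the set of symplectic potentials.

Let $dv=d\mu_1\wedge d\mu_2$, and let $d\nu$ be the positive measure on $\del\Delta$ with $u_i\wedge d\nu=-dv$ on $E_i$. There is a unique affine function $\zeta$, the \emph{extremal affine function}, such that the \emph{relative Futaki functional}
\begin{equation}\label{Futaki}
\mL(f)=\int_{\del\Delta}f\,d\nu-\frac12\int_\Delta f\zeta\,dv
\end{equation}
vanishes on all affine functions $f$.

\begin{problem}\label{prob}
Find $G\in\mS(\Delta,u)$ whose inverse Hessian $\bfH$ solves the Abreu equation
\begin{equation}\label{Abreu}
S(\bfH):=-\sum_{i,j}\frac{\del^2H_{ij}}{\del\mu_i\del\mu_j}=\zeta .
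\end{equation}
\end{problem}

\begin{definition}
$(\Delta,u)$ is \emph{analytically relatively $K$--stable with respect to toric degenerations}, or \emph{stable} for short, if $\mL(f)\geq0$ for every continuous convex piecewise affine function $f$ on $\Delta$, with equality only when $f$ is affine.
\end{definition}

Donaldson~\cite{Don1} conjectured that Problem~\ref{prob} is solvable exactly in the stable case, and proved this for polygons with constant $\zeta$ in~\cite{Don2}. The necessity of stability is due to Zhou--Zhu~\cite{ZZ}. Legendre~\cite{Leg} settled the conjecture, with explicit solutions, for quadrilaterals whose function $\zeta$ has the following property.

\begin{definition}
Let $s_1,\dots,s_4$ be the vertices of a quadrilateral, in cyclic order. An affine function $f$ is \emph{equipoised} if $f(s_1)+f(s_3)=f(s_2)+f(s_4)$.
\end{definition}

When $\zeta$ is equipoised, her theorem~\cite[Theorem 1.3]{Leg} constructs a solution $\bfH_{A,B}$ of~\eqref{BC} and~\eqref{Abreu} from two polynomials $A$, $B$ of degree at most~$4$. It then asserts the equivalence of three conditions: $(\Delta,u)$ is stable; $\bfH_{A,B}$ is positive definite; $\bfH_{A,B}$ is the inverse Hessian of some $G_{A,B}\in\mS(\Delta,u)$. Finally, it identifies any solution of Problem~\ref{prob} with $G_{A,B}$. All of this is contained in the following result, which says that the three conditions are always satisfied.

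\begin{theorem}\label{main}
Let $(\Delta,u)$ be a labeled convex quadrilateral whose extremal affine function is equipoised.
\begin{enumerate}
\item[(i)] The polynomials $A$, $B$ of degree at most $4$ given by~\eqref{explicit} define, through~\eqref{HAB}, a function $\bfH_{A,B}$ satisfying~\eqref{BC} and~\eqref{Abreu}.
\item[(ii)] $A$ and $B$ are positive on $(-1,1)$. The form $\bfH_{A,B}$ is positive definite on $\mathring\Delta$ and is the inverse Hessian of the potential $G_{A,B}\in\mS(\Delta,u)$ given by~\eqref{GAB}.
\item[(iii)] $(\Delta,u)$ is stable.
\item[(iv)] Every solution of Problem~\ref{prob} is the sum of $G_{A,B}$ and an affine function.
\end{enumerate}
\end{theorem}

We have not found the unconditional statements (ii) and (iii) in the literature for quadrilaterals without parallel edges. They contradict the assertion in~\cite[Theorem 1.4]{Leg} that such quadrilaterals have unstable equipoised labelings. In Remark~\ref{error} we trace the discrepancy to a sign.\\

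The proof in~\cite{Leg} treats parallelograms, trapezoids and generic quadrilaterals separately, using respectively product metrics, metrics of Calabi type~\cite{Cal} and the orthotoric metrics of~\cite{ACG1}. In each of the last two cases, it computes the linear condition on the labels under which $A$ and $B$ exist, and identifies it with the equipoised condition by a dimension count. Apostolov--Calderbank--Gauduchon~\cite{ACG2} later proved Donaldson's conjecture for all quadrilaterals, by means of ambitoric metrics and factorization structures; see also Sektnan~\cite{Sek}. We do not reprove that more general result.

Here we parameterize $\Delta$ by a square, using bilinear interpolation of the vertices as in the finite element method. Let $J$ be the Jacobian of this map. The equipoised condition says that $J\zeta$ has no mixed term, so $\mL$ splits into two functionals of one variable. The polynomials $A$ and $B$ are the values of these functionals on the functions $(\,\cdot-t)_+$, and their boundary conditions restate the definition of $\zeta$. Their positivity follows from the relation $A''(x)+B''(y)=0$ on the line $J=0$, which misses the square. There are no cases to distinguish and no linear system to solve. Once positivity is known, we need neither to deduce it from stability nor to invoke~\cite{ZZ}.

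Several ingredients are borrowed. The form $\bfH_{A,B}$ is the one in~\cite{Leg}, written in other coordinates (Remark~\ref{dictionary}). Unified local descriptions of the three types of metric were given by Lucietti--Ntokos--Ovchinnikov~\cite{LNO} and, more generally, by P\'u\v{c}ek~\cite{Puc}. The interpretation of the polynomials as Futaki invariants of functions with one crease comes from~\cite{ACGT3,Leg}; we use it as their definition. The positivity argument adapts the root counting used for metrics of Calabi type by Hwang~\cite{Hw} and Guan~\cite{Gu1}. The uniqueness of solutions is due to Guan~\cite{Gu2}, and we include a proof in Section~\ref{secUnique}. The proof of Theorem~\ref{main} therefore relies on no cited result.

\section{Labeled polygons and uniqueness of solutions}\label{secUnique}

Problem~\ref{prob} is affinely invariant, provided that the labels are transformed as covectors. Indeed, an affine change of coordinates multiplies $dv$ and $d\nu$ by the same positive constant, and so preserves $\zeta$ and stability.

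The following two facts are standard; compare~\cite{Ab2,ACGT2} for the first and~\cite{Gu2,Don1} for the second.

\begin{lemma}\label{smooth}
The difference of two elements of $\mS(\Delta,u)$ is smooth on $\Delta$.
\end{lemma}

\begin{proof}
Fix a vertex, and let $U$ be the complement in $\Delta$ of the edges not containing it. Take affine coordinates $z_1,z_2$ which vanish on the two edges through the vertex and whose differentials are their labels. By~\eqref{BC}, the inverse Hessian of a symplectic potential has the form
\[
\bfH=\begin{pmatrix} z_1(2+z_1\alpha)& z_1z_2\beta\\ z_1z_2\beta& z_2(2+z_2\gamma)\end{pmatrix}
\]
with $\alpha,\beta,\gamma$ smooth on $U$. Thus $\det\bfH=z_1z_2\delta$, where
\[
\delta=(2+z_1\alpha)(2+z_2\gamma)-z_1z_2\beta^2 .
\]
The function $\delta$ is positive on $U$: this follows from the positivity of $\bfH$ in the interior and on the two open edges, and $\delta=4$ at the vertex. Now
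\[
\bfH^{-1}=\frac1\delta\begin{pmatrix}(2+z_2\gamma)/z_1&-\beta\\-\beta&(2+z_1\alpha)/z_2\end{pmatrix},
\]
where $(2+z_2\gamma)/\delta=\frac12$ on $z_1=0$ and $(2+z_1\alpha)/\delta=\frac12$ on $z_2=0$. Hence $\bfH^{-1}-\mathrm{diag}(\frac1{2z_1},\frac1{2z_2})$ is smooth on $U$. The sets $U$ cover $\Delta$, so the difference of two potentials has a Hessian which is smooth on $\Delta$. We conclude by Taylor's formula with integral remainder, based at an interior point.
\end{proof}

\begin{proposition}\label{unique}
Two solutions $G,G'$ of Problem~\ref{prob} differ by an affine function.
\end{proposition}

\begin{proof}
Let $\bfH,\bfH'$ be the inverse Hessians, and put $w=G'-G$, $W=\Hess w$ and $N=\bfH-\bfH'=\bfH W\bfH'$. By Lemma~\ref{smooth}, the vector field
\[
V_i=\sum_j\big(N_{ij}\,\del_jw-w\,\del_jN_{ij}\big)
\]
is smooth on $\Delta$. Its divergence is $\tr(NW)$, because $S(N)=0$. In affine coordinates in which an edge is $z_1=0$, conditions~\eqref{BC} give $N_{11}=N_{12}=\del_1N_{11}=0$ on that edge, and therefore $\del_2N_{12}=0$ there too. So $V$ is tangent to each edge, and
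\[
0=\int_\Delta\tr(\bfH W\bfH'W)\,dv=\int_\Delta\big|\bfH^{1/2}\,W\,\bfH'^{1/2}\big|^2dv .
\]
It follows that $W=0$.
\end{proof}

\section{Bilinear coordinates and convex quadrilaterals}

\subsection{Bilinear coordinates}

Let $\Delta$ be a convex quadrilateral, with vertices $s_1,\dots,s_4$ numbered counterclockwise, and let $Q=[-1,1]^2$. There is a unique map
\[
\sigma(x,y)=m+xe+ye'+xyc,\qquad m,e,e',c\in\bR^2,
\]
sending $(-1,-1)$, $(1,-1)$, $(1,1)$, $(-1,1)$ to $s_1,s_2,s_3,s_4$. Its Jacobian $J=\det(e+yc,\,e'+xc)$ is an affine function of $(x,y)$. At a corner of $Q$, it is a quarter of the determinant of two consecutive edge vectors of $\Delta$, which is positive by convexity. Hence $J>0$ on $Q$. In particular $(e,e')$ is a basis, and after an affine change of $\mu$ we may assume that
\begin{equation}\label{sigma}
\sigma(x,y)=(x+pxy,\;y+qxy),\qquad J(x,y)=1+qx+py,
\end{equation}
where $c=(p,q)$. For $t\in[-1,1]$, define the affine functions
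\[
h_t(\mu)=(1+qt)(\mu_1-t)-pt\mu_2,\qquad k_t(\mu)=(1+pt)(\mu_2-t)-qt\mu_1 .
\]
Substituting~\eqref{sigma} gives
\begin{equation}\label{hk}
h_t\circ\sigma=(x-t)\,J(t,y),\qquad k_t\circ\sigma=(y-t)\,J(x,t).
\end{equation}

\begin{lemma}\label{diffeo}
The map $\sigma$ is a diffeomorphism from $Q$ onto $\Delta$.
\end{lemma}

\begin{proof}
The points of $\sigma(Q)$ are convex combinations of the vertices, so $\sigma(Q)\subset\Delta$. By~\eqref{hk}, the signs of all the $h_t$ and $k_t$ at $\sigma(x,y)$ determine $x$ and $y$, so $\sigma$ is injective on $Q$. The inequalities $h_{-1}\geq0\geq h_1$ and $k_{-1}\geq0\geq k_1$ hold at the vertices, hence on $\Delta$. Given $\mu\in\Delta$, there are therefore $t,t'\in[-1,1]$ with $h_t(\mu)=k_{t'}(\mu)=0$. By~\eqref{hk}, the lines $h_t=0$ and $k_{t'}=0$ meet transversally at $\sigma(t,t')$, so $\mu=\sigma(t,t')$. Finally, the inverse is smooth because $J>0$.
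\end{proof}

We use $x,y$ as coordinates on $\Delta$. Then $dv=J\,dx\wedge dy$, and~\eqref{hk} shows that
\begin{equation}\label{dh}
dh_t=J\,dx\ \mbox{ along } x=t,\qquad dk_t=J\,dy\ \mbox{ along } y=t .
\end{equation}
The labels of the edges $x=\pm1$ and $y=\pm1$ can be written respectively as
\begin{equation}\label{labels}
\mp\,dh_{\pm1}/a_\pm\qquad\mbox{and}\qquad\mp\,dk_{\pm1}/b_\pm ,
\end{equation}
for positive constants $a_\pm$, $b_\pm$. By~\eqref{dh}, the boundary measure is
\begin{equation}\label{dnu}
d\nu=a_\pm|dy|\ \mbox{ on } x=\pm1,\qquad d\nu=b_\pm|dx|\ \mbox{ on } y=\pm1 .
\end{equation}

\subsection{Separation of variables}

Let $\sigma_x,\sigma_y$ be the partial derivatives of $\sigma$; they form the frame dual to $dx,dy$. For smooth functions $A,B$ on $[-1,1]$, we define the following smooth function on $\Delta$:
\begin{equation}\label{HAB}
\bfH_{A,B}=\frac{A(x)\,\sigma_x\otimes\sigma_x+B(y)\,\sigma_y\otimes\sigma_y}{J}.
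\end{equation}

\begin{proposition}\label{ansatz}
Suppose that
\begin{equation}\label{BCAB}
A(\pm1)=B(\pm1)=0,\qquad A'(\pm1)=\mp2a_\pm,\qquad B'(\pm1)=\mp2b_\pm .
\end{equation}
Then $\bfH_{A,B}$ satisfies~\eqref{BC}, and
\begin{equation}\label{scal}
S(\bfH_{A,B})=-\frac{A''(x)+B''(y)}{J}.
\end{equation}
If moreover $A,B>0$ on $(-1,1)$, then $\bfH_{A,B}$ is the inverse Hessian of
\begin{equation}\label{GAB}
G_{A,B}(\mu)=\int_0^x\frac{h_t(\mu)}{A(t)}\,dt+\int_0^y\frac{k_t(\mu)}{B(t)}\,dt,\qquad\mu=\sigma(x,y),
\end{equation}
and $G_{A,B}\in\mS(\Delta,u)$.
\end{proposition}

\begin{proof}
Write $\bfH=\bfH_{A,B}$ and let $t=\pm1$. From~\eqref{hk} we have $dh_t(\sigma_x)=J(t,y)$ and $dh_t(\sigma_y)=p(x-t)$. As $A(t)=0$, it follows that $\bfH(dh_t,\cdot)=0$ along $x=t$. Furthermore, the function
\[
\bfH(dh_t,dh_t)=\frac{A(x)J(t,y)^2+B(y)\,p^2(x-t)^2}{J(x,y)}
\]
has differential $A'(t)J\,dx=A'(t)\,dh_t$ along $x=t$. In view of~\eqref{labels} and~\eqref{BCAB}, this is~\eqref{BC} on the edges $x=\pm1$. The other two edges are symmetric.

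Let $f$ be smooth with compact support in $\mathring\Delta$, and let $F=f\circ\sigma$. Since $\sigma_{xx}=\sigma_{yy}=0$, we have $F_{xx}=\Hess f(\sigma_x,\sigma_x)$ and $F_{yy}=\Hess f(\sigma_y,\sigma_y)$. Integrating by parts,
\begin{align*}
-\int_\Delta S(\bfH)f\,dv&=\int_\Delta\tr(\bfH\Hess f)\,dv\\
&=\int_Q(AF_{xx}+BF_{yy})\,dx\,dy=\int_Q(A''+B'')F\,dx\,dy .
\end{align*}
This proves~\eqref{scal}.

Now assume that $A,B>0$ on $(-1,1)$. The integrands in~\eqref{GAB} vanish at the upper limits, so
\[
dG_{A,B}=\int_0^x\frac{dh_t}{A(t)}\,dt+\int_0^y\frac{dk_t}{B(t)}\,dt .
\]
Each $dh_t$ and $dk_t$ is a constant covector. Differentiating again and using~\eqref{dh},
\[
\Hess G_{A,B}=J\left(\frac{dx\otimes dx}{A(x)}+\frac{dy\otimes dy}{B(y)}\right).
\]
This form is positive definite and inverse to $\bfH$. In the interior of an edge, $\bfH$ is a positive multiple of $\sigma_y\otimes\sigma_y$ or of $\sigma_x\otimes\sigma_x$, the square of a nonzero tangent vector to that edge. Hence $G_{A,B}\in\mS(\Delta,u)$.
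\end{proof}

\begin{rem}\label{dictionary}
If $pq\neq0$, put $X=\frac12+qx$ and $Y=-\frac12-py$. Then $J=X-Y$, and $(X+Y,XY)$ are affine coordinates on $\Delta$; so $X,Y$ are orthotoric coordinates. If $p=0\neq q$, put $X=1+qx$ and $Y=y$. Then $J=X$, and $(X,XY)$ are affine coordinates, as for metrics of Calabi type. If $p=q=0$, then $\Delta$ is a square and~\eqref{HAB} is a product. In each case~\eqref{HAB} is the form used in~\cite{Leg}, up to affine changes of variable in $A$ and $B$ and positive constant factors.
\end{rem}

\section{Proof of the main result}

Throughout this section, $\Delta$ is in the normal form~\eqref{sigma} and $\zeta=\zeta_0+\zeta_1\mu_1+\zeta_2\mu_2$ is equipoised.

\subsection{Equipoised functions and formal solutions}

The alternating sum of $\zeta$ over the vertices is, up to sign, four times the coefficient of $xy$ in $\zeta\circ\sigma$. So the hypothesis reads $p\zeta_1+q\zeta_2=0$, and $\zeta\circ\sigma=\zeta_0+\zeta_1x+\zeta_2y$. The coefficient of $xy$ in $J\cdot(\zeta\circ\sigma)$ is again $p\zeta_1+q\zeta_2$. We can therefore write
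\begin{equation}\label{split}
(1+qx+py)(\zeta_0+\zeta_1x+\zeta_2y)=P(x)+R(y),
\end{equation}
where $P$ and $R$ are polynomials of degree at most $2$, with quadratic coefficients $q\zeta_1$ and $p\zeta_2$. For continuous functions $\phi$ on $[-1,1]$, set
\begin{align*}
\Lambda_1(\phi)&=2a_+\phi(1)+2a_-\phi(-1)-\int_{-1}^1\phi(x)P(x)\,dx,\\
\Lambda_2(\phi)&=2b_+\phi(1)+2b_-\phi(-1)-\int_{-1}^1\phi(y)R(y)\,dy .
\end{align*}
By moving a constant between $P$ and $R$, we arrange that $\Lambda_1(1)=0$. For any continuous $f$ on $\Delta$, with $F=f\circ\sigma$, formulas~\eqref{Futaki}, \eqref{dnu} and~\eqref{split} give
\begin{equation}\label{key}
2\mL(f)=\int_{-1}^1\Lambda_1\big(F(\cdot,y)\big)\,dy+\int_{-1}^1\Lambda_2\big(F(x,\cdot)\big)\,dx .
\end{equation}

\begin{lemma}\label{formal}
The functionals $\Lambda_1$ and $\Lambda_2$ vanish on affine functions. The functions
\begin{equation}\label{defAB}
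A(t)=\Lambda_1\big((\,\cdot-t)_+\big),\qquad B(t)=\Lambda_2\big((\,\cdot-t)_+\big),\qquad t\in[-1,1],
\end{equation}
are polynomials satisfying $A''=-P$, $B''=-R$ and~\eqref{BCAB}. Explicitly,
\begin{equation}\label{explicit}
\begin{split}
A(x)&=\tfrac12(1-x^2)\big(a_+(1+x)+a_-(1-x)\big)-\tfrac1{12}\,q\zeta_1(1-x^2)^2,\\
B(y)&=\tfrac12(1-y^2)\big(b_+(1+y)+b_-(1-y)\big)-\tfrac1{12}\,p\zeta_2(1-y^2)^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Recall that $\mL$ vanishes on affine functions. Taking $f=1$ in~\eqref{key} gives $\Lambda_2(1)=0$. Taking $f=\mu_1$, so that $F=x(1+py)$, gives
\[
0=\Lambda_1(x)\int_{-1}^1(1+py)\,dy+\Lambda_2(1+py)\int_{-1}^1x\,dx=2\Lambda_1(x).
\]
In the same way, $f=\mu_2$ gives $\Lambda_2(y)=0$. Next,
\[
A(t)=2a_+(1-t)-\int_t^1(x-t)P(x)\,dx .
\]
Thus $A''=-P$, $A(1)=0$ and $A'(1)=-2a_+$. At the other endpoint,
\[
A(-1)=\Lambda_1(x+1)=0,\qquad A'(-1)=2a_--\Lambda_1(1)=2a_- .
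\]
The two sides of the first line of~\eqref{explicit} have the same coefficient of $x^4$, and the same values and derivatives at $\pm1$, so they are equal. The argument for $B$ is identical.
\end{proof}

\subsection{Positivity}

\begin{lemma}\label{positive}
The polynomials $A$ and $B$ are positive on $(-1,1)$.
\end{lemma}

\begin{proof}
Suppose that $A(t)\leq0$ for some $t\in(-1,1)$. By~\eqref{BCAB}, $A$ is positive just inside each endpoint. So $A'$ is positive at $-1$, negative somewhere in $(-1,t)$, positive somewhere in $(t,1)$, and negative at $1$. Hence $A''$ takes the signs $-,+,-$ at three successive points of $(-1,1)$. As its degree is at most $2$, the polynomial $A''$ is negative outside $(-1,1)$, and its quadratic coefficient $-q\zeta_1$ is nonzero. In particular $q\neq0$.

Given $y\in[-1,1]$, let $x=-(1+py)/q$, so that $J(x,y)=0$. Then $|x|>1$, because $J>0$ on $Q$. The polynomial identity~\eqref{split} now yields
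\[
B''(y)=-A''(x)>0 .
\]
Thus $B'$ increases on $[-1,1]$, which contradicts $B'(-1)>0>B'(1)$. This proves the claim for $A$, and exchanging the two variables proves it for $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{formal} and~\eqref{split}, the polynomials $A$ and $B$ satisfy~\eqref{BCAB} and $A''(x)+B''(y)=-J\cdot(\zeta\circ\sigma)$. Proposition~\ref{ansatz} gives (i) and, together with Lemma~\ref{positive}, also (ii). Statement (iv) follows from Proposition~\ref{unique}.

It remains to prove (iii). A convex piecewise affine function $\phi$ on $[-1,1]$ is the sum of an affine function and finitely many terms $c_j(\,\cdot-t_j)_+$, with $c_j>0$ and $t_j\in(-1,1)$. By Lemmas~\ref{formal} and~\ref{positive},
\[
\Lambda_1(\phi)=\sum_jc_jA(t_j)\geq0,\qquad\Lambda_2(\phi)=\sum_jc_jB(t_j)\geq0,
\]
and both inequalities are strict unless $\phi$ is affine.

Let $f$ be continuous, convex and piecewise affine on $\Delta$. Since $\sigma$ is affine in each variable, $F=f\circ\sigma$ is convex and piecewise affine in each variable. The two integrands in~\eqref{key} are therefore nonnegative, and $\mL(f)\geq0$. They are also continuous, so if $\mL(f)=0$ they vanish identically. In that case $F$ is affine in each variable, hence a polynomial. Then $f=F\circ\sigma^{-1}$ is both smooth and piecewise affine, so it is affine.\qed

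\begin{rem}
The implication from stability to positivity in Legendre's theorem can also be read off from~\eqref{key}, without Lemma~\ref{positive}. By~\eqref{hk}, the function $(h_t)_+\circ\sigma=(x-t)_+J(t,y)$ is affine in $y$. Hence $\mL\big((h_t)_+\big)=(1+qt)A(t)$, and likewise $\mL\big((k_t)_+\big)=(1+pt)B(t)$.
\end{rem}

\section{Geometric consequences}

A compact symplectic toric $4$--orbifold is determined by a rational labeled polygon $(\Delta,u)$, see~\cite{LT}. Each $G\in\mS(\Delta,u)$ defines a compatible toric K\"ahler metric on it~\cite[Proposition 1]{ACGT2}. The scalar curvature of this metric is $S(\bfH)$, and the metric is extremal exactly when this function is affine~\cite{Ab1,Ab2}. Theorem~\ref{main} thus gives the following existence result, with no stability hypothesis.

\begin{corollary}
Let $M$ be a compact symplectic toric $4$--orbifold whose moment polygon is a quadrilateral with equipoised extremal affine function. Then $M$ admits a compatible extremal K\"ahler metric, given by~\eqref{HAB} and~\eqref{explicit}. If $\zeta$ is constant, this metric has constant scalar curvature and $A$, $B$ have degree at most $3$.
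\end{corollary}

Every convex quadrilateral other than a parallelogram does have unstable labelings, as shown in an appendix of~\cite{ACG2}. By Theorem~\ref{main}, none of them has an equipoised extremal affine function.

\begin{rem}\label{error}
In~\cite[Theorem 1.4]{Leg} it is stated that, when $\Delta$ has no parallel edges, the stable equipoised labelings form a proper subset of the equipoised ones. The unstable orbifolds of~\cite[\S6.2]{Leg} are derived from that statement. In this remark we use the notation of that paper.

Lemma~\ref{positive} can be checked directly in the orthotoric coordinates used there. The intervals are $[\beta_1,\beta_2]$ and $[\alpha_1,\alpha_2]$, with $\beta_2<\alpha_1$, and extremality means that $A''=-B''$ as polynomials. If $B$ had a zero in $(\beta_1,\beta_2)$, then $B''$ would be negative on $[\beta_2,\infty)$. So $A$ would be convex on $[\alpha_1,\alpha_2]$, contrary to $A'(\alpha_1)>0>A'(\alpha_2)$.

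The construction in~\cite[\S5.3, Step 2]{Leg} uses the parameters $a=(r_2-r_1)/(\alpha-1)^2$ and $b=(r_4-r_3)/\beta^2$. It expresses the positivity of the leading coefficient $A_0$ as $a>b$, and then takes $a$ large with $b$ fixed. However, the formula for $A_0$ in the proof of~\cite[Lemma 3.13]{Leg} gives
\[
A_0=-\frac{a+b}{\alpha+1-\beta},
\]
which is negative for large $a$. This sign does not affect~\cite[Theorem 1.3]{Leg}.
\end{rem}

\end{document}
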